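\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Global Stability of Traveling Waves for the\\ Hadeler--Kuttler Model of Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hadeler--Kuttler model of granular flow on a slope that is fed at a constant
rate. The model is a $2\times2$ hyperbolic system of balance laws without damping, and its
erosion fronts are traveling waves containing a large shock. We prove that every entropy
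solution with slope at least critical, whose data have a finite positive drop and decay to a
uniform flow uphill, converges to such a wave. No smallness, monotonicity or bounded
variation is required. We also construct global solutions with uniformly bounded variation,
for large data under a thin moving layer and for small perturbations of a wave of any size.
Their slope may cross the critical value. They converge uniformly to a traveling wave
preceded by a rarefaction wave, both computed explicitly from the data.
\end{abstract}

\textbf{keywords:} granular flow, traveling waves, global stability, balance laws, relative
entropy, front tracking.

\section{Introduction}

This paper concerns the large time behavior of solutions to the Cauchy problem
\begin{equation}\label{HK}
h_t-(hp)_x=(p-1)h,\qquad p_t+\big((p-1)h\big)_x=0,\qquad (h,p)(0,x)=(\bar h,\bar p)(x).
\end{equation}
This is the one-dimensional form of the two-layer model of Hadeler and Kuttler \cite{HK}.
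A standing layer of height $u(t,x)$ and slope $p=u_x>0$ is covered by a moving layer of
thickness $h\ge0$, which slides to the left with speed $p$. The layers exchange mass according
to $u_t=(1-p)h$, so the bed is eroded where $p>1$ and grows where $p<1$. We are interested
in a slope that is fed steadily from above, so that $h$ approaches a positive constant as
$x\to+\infty$.

Shen \cite{S} studied traveling waves of \eqref{HK} and a special class of global smooth
solutions. Amadori and Shen \cite{AS} constructed global solutions for large BV data with
$\|\bar h\|_{\LL^\infty}$ small. Ancona, Caravenna and Christoforou \cite{ACC} proved their
$\LL^1$ stability for slopes close to $1$, with a constant growing exponentially in time.
Both \cite{AS} and \cite{ACC} require $\bar h\in\LL^1$, which describes a single avalanche and
excludes a steady feed.

In the limit of a vanishingly thin moving layer, Amadori and Shen \cite{AS2} reduced
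\eqref{HK} to the scalar slow erosion equation
\begin{equation}\label{slow}
u_t-\Big(\exp\int_x^\infty f(u_x(t,x'))\,dx'\Big)_x=0,\qquad f(p)=\frac{p-1}{p}.
\end{equation}
For its well-posedness with other functions $f$, see \cite{CGS}. Guerra and Shen \cite{GS}
constructed the traveling waves of \eqref{slow} for a general class of $f$. Under an assumption
on the structure of solutions, they proved that these waves attract data whose slope is
$\ge1$ and is monotone ahead of a single front. They conjectured that convergence extends to
all BV data with positive total drop.

We address this question for the system \eqref{HK} itself. Put $\rho\doteq p-1$. Following
\cite{GS}, we introduce the drop function $q=u-x$ and the total drop $D$ by
\begin{equation}\label{q}
q_x=\rho,\qquad q_t=-h\rho,\qquad q(0,x)=\bar q(x)\doteq-\int_x^\infty(\bar p-1),\qquad
D\doteq\int_\R(\bar p-1).
\end{equation}
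For every speed $\sigma>0$ and drop $D>0$ there is a traveling wave
$(h,p,q)=(H,P,Q)(x-\sigma t)$,
\begin{equation}\label{TW}
(H,P,Q)(\xi)=\begin{cases}
\big(\sigma+\frac{\sigma D}{1+\sigma},\ 1,\ -D\big)&\xi<0,\\[2pt]
\big(\sigma,\ 1+De^{-\xi},\ -De^{-\xi}\big)&\xi>0.\end{cases}
\end{equation}
It contains a shock of arbitrary size, and its speed is a characteristic speed of the state at
$+\infty$. The linearized equations at both end states have no damping. Hence the stability
theory for discontinuous waves in \cite{FR,YZ}, which relies on dissipation and treats small
piecewise smooth perturbations, does not apply.

Our starting point is the variable
\begin{equation}\label{v}
v\doteq q+q_x,\qquad\text{which satisfies}\qquad (h+v)_t=h_x .
\end{equation}
In the variables $(h,v)$ the wave \eqref{TW} is a single jump between two constant states.
We prove three results.
\begin{itemize}
\item Every entropy solution with $p\ge1$ and $0<D<\infty$, whose data satisfy a mild decay
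condition at $+\infty$, converges to the wave \eqref{TW} (Theorem~\ref{T1}). The data can be
arbitrarily large and rough, and the moving layer can be thick. Convergence holds up to a
shift, which is in general unbounded.
\item Global entropy solutions, with total variation bounded uniformly in time, exist for
arbitrarily large BV data if the moving layer is thin. They also exist for small perturbations
of any wave \eqref{TW}, and these waves are orbitally stable (Theorem~\ref{T2}).
\item For the latter solutions $p-1$ may change sign. They converge uniformly to a traveling
wave with drop $D+\sup\bar q$, preceded by a rarefaction wave (Theorem~\ref{T3}). Thus the limit
is the wave with drop $D$ exactly when the initial profile nowhere rises above its uphill
asymptote.
\end{itemize}
To our knowledge, these are the first stability results for the waves \eqref{TW} as solutions
of the full system.

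The first result uses relative entropies with weights that depend on $q$. The relative entropy
method is due to Dafermos and DiPerna, see \cite{D}. Shifts and weights were combined with it
for shocks in \cite{LV,KV}, and the use of $q$ as a coordinate along the wave comes from
\cite{GS}. The new ingredient is a relative entropy which absorbs the source exactly, and
whose flux across the level curves of $q$ has a sign. A second entropy rules out flat terraces
inside the front.

The other two results use front tracking in the variables $(h,v)$. We borrow three ideas from
T.-P.~Liu: approximations built from exact solutions of the balance law \cite{L3}, wave tracing
\cite{L1}, and the use of finite total interaction to find the asymptotic state \cite{L2}.
The observation that interactions within the first family carry a factor $|p-1|$ is from
\cite{AS}.

Section 2 collects facts on elementary waves and entropies, and Section 3 classifies the
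traveling waves. The three theorems are proved in Sections 4, 5 and 6. Section 7 contains final
remarks.

\section{Basic analysis}

\subsection{Wave speeds and admissibility conditions}

Subscripts $l,r$ denote the two sides of a jump, $[g]=g_r-g_l$, and $g^\pm=\max\{\pm g,0\}$.
The characteristic speeds $\lambda_1<\lambda_2$ of \eqref{HK} are the roots of
$\lambda(\lambda+p)=h(1+\lambda)$. They are smooth near the set $\{h\ge0,\ p>0\}$, and
$\lambda_1<0<\lambda_2$ for $h>0$. We have $\lambda_2(h,1)=h$ and
$(1+\lambda_1)(1+\lambda_2)=-\rho$. With $\Delta=\lambda_2-\lambda_1$,
\begin{equation}\label{dl}
\partial_p\lambda_i=-\frac{|\lambda_i|}{\Delta},\qquad
\partial_h\lambda_1=\frac{\rho}{(1+\lambda_2)\Delta},\qquad
\partial_h\lambda_2=\frac{1+\lambda_2}{\Delta}.
\end{equation}
The Rankine--Hugoniot conditions for a jump with speed $s$ are $[h(p+s)]=0$ and
$[\rho(h-s)]=0$, that is,
\begin{equation}\label{RH}
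(p_l+s)[h]+h_r[p]=0,\qquad \rho_l[h]+(h_r-s)[p]=0 .
\end{equation}
They say that $([h],[p])$ is an eigenvector of the Jacobian of the flux at $(h_r,p_l)$.
By symmetry, $s=\lambda_i(h_r,p_l)=\lambda_i(h_l,p_r)$, as noted in \cite{AS}. By \eqref{dl},
when $h>0$ the Lax condition takes the same form for both families:
\begin{equation}\label{Lax}
p_l\le p_r .
\end{equation}

The system has the convex entropy $\frac12(h+\rho)^2+h\ln h-h$ and, for $\rho\ge0$, the convex
entropy $\frac12(h+\rho)^2+\rho\ln\rho$. Define the distribution
\[
\mathcal T\doteq\tfrac12\big((h+\rho)^2\big)_t-\tfrac12(h^2)_x-\rho h(h+\rho).
\]
The two entropy inequalities read
\begin{align}
\mathcal T+(h\ln h-h)_t-(hp\ln h-h)_x-\rho h\ln h&=-\mu_1\le0,\label{en1}\\
\mathcal T+(\rho\ln\rho)_t+(h\rho\ln\rho)_x&=-\mu_2\le0.\label{en2}
\end{align}
For smooth solutions $\mathcal T=\rho h_x$ and $\mu_1=\mu_2=0$.

By an \emph{entropy solution} we mean a weak solution in $C([0,\infty);\LL^1_{loc})$, with
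$h\ge0$ and $p>0$, which is bounded on each strip $[0,T]\times\R$ and satisfies \eqref{en1}.
If $p\ge1$ we also require \eqref{en2}. For BV solutions this is the usual notion.

\begin{lemma}\label{lm:ent}
Let $(h,p)\in BV_{loc}$ be a bounded weak solution with $\inf h>0$. Then \eqref{en1} holds if
and only if \eqref{Lax} holds at $\mathcal H^1$-a.e.\ jump point. If $p\ge1$, this implies
\eqref{en2}.
\end{lemma}

\begin{proof}
By the chain rule in BV \cite[Theorem 3.96]{AFP}, the diffuse parts of the derivatives obey the
rules of calculus for $C^1$ compositions. So only jumps contribute to \eqref{en1}. Per unit
time, a jump contributes $\frac12(\rho_l+\rho_r)[h]$ to $\mathcal T$. Its contribution to the
left side of \eqref{en1} is $J(\sinh\ell-\ell)$, where $J=h(p+s)$ and $\ell=[\ln h]$. Since
$[p]=J[1/h]$, this has the sign of $-[p]$.

For \eqref{en2}, replace $\rho\ln\rho$ by $\rho\ln(\rho+\alpha)$, with $\alpha>0$. The diffuse part
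is then bounded by $\alpha|h_x|$. A jump contributes
$\frac12(\rho_l+\rho_r)[h]+j[\ln(\rho+\alpha)]$, where $j=\rho(h-s)$. If $\rho_l=0<\rho_r$, then
$j=0$, $s=h_r$ and $[h]<0$. If $0<\rho_l<\rho_r$, then $s<h_r$, $j>0$ and $[h]=j[1/\rho]$, so the
contribution is at most $j([\ln\rho]-\sinh[\ln\rho])\le0$. Now let $\alpha\to0$.
\end{proof}

\subsection{Wave curves}

An $i$-wave is an admissible jump of the $i$-th family, or an $i$-rarefaction. Rarefactions
follow the curves $(p+\lambda_i)dh+h\,dp=0$, equivalently $\rho\,dh+(h-\lambda_i)dp=0$, in the
direction of decreasing $p$.

\begin{lemma}\label{lm:curves}
For states in a compact subset of $\{h\ge0,\ p>0\}$, with $|[h]|$ small in the case of
$1$-waves, the two families are described by
\begin{equation}\label{curves}
\text{$1$-waves:}\quad [p]=\pi(h_l,h_r,p_l)\,[h],\qquad\quad
\text{$2$-waves:}\quad [\ln h]=-\chi(h_r,p_l,p_r)\,[p].
\end{equation}
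The functions $\pi,\chi$ are Lipschitz, up to $h=0$, and the Lipschitz constant of $\pi$ in
$(h_l,h_r)$ is at most $C|\rho_l|$. Both $-\pi/\rho_l$ and $\chi$ lie between positive constants,
and a $1$-wave preserves the sign of $\rho$. Moreover $\pi(h,h,p)=-1-1/\lambda_1$ and
$\chi(h,p,p)=1/(p+\lambda_2)$.

If $h$ is bounded away from $0$, then for an $i$-rarefaction and $s=\lambda_i(h_r,p_l)$,
\begin{equation}\label{fan}
s-\lambda_i(h_l,p_l)\quad\text{and}\quad\lambda_i(h_r,p_r)-s\quad
\text{lie between }c|[p]|\text{ and }C|[p]|,\qquad c>0.
\end{equation}
\end{lemma}

\begin{proof}
For a $1$-shock, \eqref{RH} gives $\pi=-\rho_l/(h_r-\lambda_1(h_r,p_l))$. For a $1$-rarefaction,
$\rho_r=\rho_l\exp\big(-\int_{h_l}^{h_r}(h-\lambda_1)^{-1}dh\big)$. In each case $-\pi/\rho_l$ is
smooth and positive, and the two expressions agree when $h_l=h_r$. The first applies for
$\rho_l[h]\le0$ and the second for $\rho_l[h]>0$. This gives the claims on $\pi$.

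For a $2$-shock, $\chi$ is the average of $1/(p+s)$ over $p\in[p_l,p_r]$. For a $2$-rarefaction
it is the average of $1/(p+\lambda_2)$ along the curve. Both are smooth, and they agree when
$p_l=p_r$. Finally, \eqref{fan} follows from \eqref{dl} and \eqref{curves}.
\end{proof}

\section{Existence and uniqueness of traveling waves}

The following elementary classification is included for completeness; compare \cite{S,GS}.

\begin{theorem}
Up to translation, the profiles \eqref{TW} with $\sigma,D>0$ are precisely the entropy traveling
waves with $H,P\in BV$, $\inf H>0$ and $0\not\equiv P-1\in\LL^1$.
\end{theorem}

\begin{proof}
Substitution shows that \eqref{TW} satisfies \eqref{HK}, \eqref{RH} and \eqref{Lax}. Conversely,
for a wave of speed $\sigma$ the function $\rho(H-\sigma)$ is constant and integrable, hence
zero. So $H=\sigma>0$ on the set $S=\{\rho\ne0\}$. By \eqref{v}, $(1+\sigma)H+\sigma(Q+\rho)$ is
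constant, so $Q+\rho$ equals a constant $c$ on $S$. The function $g=c-Q$ satisfies
$-g'=\rho=g\mathbf 1_S$, and therefore never vanishes. Since $\rho\in BV$, the set $S$ is a
locally finite union of intervals. By \eqref{Lax}, it has no right endpoint if $g>0$, and no
left endpoint if $g<0$. It contains no left half-line, because $g$ is bounded. Hence $g>0$ and
$S$ is a right half-line, which gives \eqref{TW}.
\end{proof}

\section{Stability of traveling waves for data of any size}

\begin{theorem}\label{T1}
Let $\sigma>0$, and let $\bar h\ge0$, $\bar p\ge1$ be bounded functions with
\begin{equation}\label{data1}
0<D=\int_\R(\bar p-1)\,dx<\infty,\qquad
\int_0^\infty\big\{(\bar h-\sigma)^2+x(\bar p-1)\big\}\,dx<\infty .
\end{equation}
Let $(h,p)$ be any entropy solution of \eqref{HK} with $p\ge1$, and let $P$ be given by
\eqref{TW}. Then there is a function $X(t)=\sigma t+o(\sqrt t)$ such that, as $t\to+\infty$,
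\[
\big\|p(t,\cdot)-P(\cdot-X(t))\big\|_{\LL^1(\R)}\to0,\qquad
\big\|h(t,\cdot)-\sigma\big\|_{\LL^2(X(t)+r,\,\infty)}\to0\quad\text{for all }r>0 .
\]
If $(\bar h,\bar p)=(\sigma,1)$ for all large $x$, then $X(t)-\sigma t\to-\infty$.
\end{theorem}

In particular, $u(t,x)-x-Q(x-X(t))\to0$ uniformly on $\R$. No bound on the solution is assumed
to be uniform in time. The proof occupies the remainder of this section.

\subsection{Two relative entropies}

Let $a\doteq-q$. Then $a_x=-\rho\le0$ and $a_t=h\rho\ge0$. On each strip we have
$a(0,x)\le a(t,x)\le a(0,x-C_Tt)$, so $a(t,\cdot)$ decreases from $D$ to $0$. Put
\[
k\doteq h-\sigma,\qquad v=\rho-a,\qquad y\doteq k+v,\qquad
\Phi\doteq h\ln\frac h\sigma-k,\qquad \Theta\doteq\rho\ln\frac\rho a-v .
\]
All five quantities vanish ahead of the shock in \eqref{TW}, wherever the shock is located.
On $\{a=0\}$ we have $\rho=0$ a.e., and we set $\Theta=0$. Define
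\[
e_1\doteq\tfrac12y^2+\Phi,\qquad e_2\doteq\tfrac12y^2+\Theta,\qquad
B_2\doteq\tfrac12(k^2+hy^2),\qquad B_1\doteq B_2+kv+(p+h)\Phi .
\]

\begin{lemma}\label{lm:id}
Let $S_1=\rho\Phi$ and $S_2=0$. For every Lipschitz function $\varphi$ and $i=1,2$,
\begin{equation}\label{id}
\big(\varphi(a)e_i\big)_t+\big(\varphi(a)(he_i-B_i)\big)_x
=\varphi'(a)\rho B_i+\varphi(a)(S_i-\mu_i).
\end{equation}
Moreover, with $C$ depending only on $\sigma$ and $D$,
\begin{equation}\label{ineq}
(\sqrt\rho-\sqrt a)^2\le\Theta\le\frac{v^2}{a},\qquad
k^2+v^2+e_1\le Ce_2,\qquad |B_1|+\Phi\le CB_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a$ is locally Lipschitz, the equations can be multiplied by Lipschitz functions of $a$.
Note that $ah_x=(ha)_x+\rho h=a_t+(ha)_x$. Multiplying $(h+\rho)_t=h_x+\rho h$ by $\sigma+a$, we
find
\[
\tfrac12(y^2)_t-\tfrac12(k^2)_x=\mathcal T-ah_x .
\]
From $kv+p\Phi=hp\ln(h/\sigma)-k-ak$ and the equation for $h$ we get
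\[
\Phi_t-(kv+p\Phi)_x-\rho\Phi=(h\ln h-h)_t-(hp\ln h-h)_x-\rho h\ln h+ah_x .
\]
For $\alpha>0$, the density $\rho\ln(a+\alpha)$ is conserved with flux $h\rho\ln(a+\alpha)$. Its
$\LL^1$ distance from $\rho\ln a$ equals $\int_0^D\ln(1+\alpha/a)\,da$ at every time, and this
tends to $0$ with $\alpha$. Hence $\Theta\in C([0,\infty);\LL^1_{loc})$ and
\[
\Theta_t+(h\Theta)_x=(\rho\ln\rho)_t+(h\rho\ln\rho)_x+ah_x .
\]
Together with \eqref{en1}--\eqref{en2}, these identities give \eqref{id} for $\varphi=1$. The
general case follows from $a_t+ha_x=0$.

The bounds on $\Theta$ are standard, and so is $\Phi+h\ln^2(h/\sigma)\le Ck^2$. Recall that
$k\ge-\sigma$ and $v\ge-D$. If $v\le2\sigma$, then $\rho$ is bounded and $v^2\le C\Theta$. Otherwise
$y\ge v/2$. Thus $v^2\le Ce_2$, and the second bound in \eqref{ineq} follows. Similarly, either
$k\le2D$ and $h$ is bounded, or $y\ge k/2$. Thus $hk^2+hv^2\le CB_2$. The last bound now follows
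from $B_1-B_2=vh\ln(h/\sigma)+(1+a+h)\Phi$.
\end{proof}

For $0<b<D$ we define
\[
E_b(t)\doteq\int_\R(1-a/b)^+e_2\,dx .
\]

\begin{lemma}\label{lm:Ly}
We have $E_b(0)<\infty$. For $0\le t_1<t_2$,
\begin{equation}\label{Ly}
E_b(t_2)+\frac1b\int_{t_1}^{t_2}\!\!\int_{\{a<b\}}\rho B_2\,dx\,dt\le E_b(t_1).
\end{equation}
Moreover, $\lim_{b\to0}\lim_{t\to\infty}E_b(t)=0$.
\end{lemma}

\begin{proof}
The weight is supported in a fixed right half-line. At $t=0$, by \eqref{data1}, we have there
$k\in\LL^2$ and $\rho,a\in\LL^1\cap\LL^\infty$. Also $\int\rho|\ln a|\,dx=\int_0^D|\ln a|\,da$. Hence
$E_b(0)<\infty$.

On a strip, $|he_2-B_2|\le C_Te_2$. Take $\varphi=(1-a/b)^+$ and $i=2$ in \eqref{id}, and test with
a nonincreasing cutoff function of $x+C_Tt-R$. The terms with derivatives of the cutoff are
nonpositive, and $R\to\infty$ gives \eqref{Ly}.

For fixed $t$, $E_b(t)$ decreases to $\frac12\int_{\{a=0\}}k^2dx$ as $b\to0$. If $a(t,x)=0$, then
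$a=0$ on $[0,t]\times[x,\infty)$, where the system reduces to $h_t=h_x$. Let
$x_0\in(-\infty,+\infty]$ be the first zero of $a(0,\cdot)$. Then
\begin{equation}\label{edge}
\lim_{b\to0}E_b(t)\le\frac12\int_{x_0+t}^\infty(\bar h-\sigma)^2dx .
\end{equation}
The right side vanishes as $t\to\infty$. Since $E_b$ is nonincreasing in $t$, the last claim
follows.
\end{proof}

\subsection{Decay inside the front}

The dissipation in \eqref{Ly} carries the factor $\rho$, so it does not detect a terrace with
$p=1$ in the middle of the front. To exclude terraces we use both entropies.

\begin{lemma}\label{lm:mid}
Let $0<b_0<b_1<D$. There are a constant $C$ and a function $Y(t)=\sigma t+o(\sqrt t)$ such that
$|x-Y(t)|\le C$ whenever $b_0\le a(t,x)\le b_1$, and
\[
\int_0^T\!\!\int_{\{b_0\le a\le b_1\}}e_2\,dx\,dt\le C(1+\sqrt T)\qquad\text{for all }T>0 .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\varphi\ge0$, equal to $1$ on $[b_0,b_1]$ and supported in
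$[c_0,c_1]\subset(0,D)$. Consider the interval $J(t)=\{x:\ c_0\le a(t,x)\le c_1\}$. By
\eqref{ineq} we have $a\le2\Theta+2\rho$. Hence \eqref{Ly}, with some $b>c_1$, gives
\begin{equation}\label{J}
\sup_{t\ge0}\Big\{|J(t)|+\int_{J(t)}e_2\,dx\Big\}+\int_0^\infty\!\!\int_{J(t)}\rho B_2\,dx\,dt\le C .
\end{equation}
Let $Y(t)\in J(t)$ be the barycenter of the measure $\varphi(a)\rho\,dx$. This measure is
transported with velocity $h$, so $Y'-\sigma$ is the mean of $k$ with respect to it. By
\eqref{J}, $Y'-\sigma\in\LL^2(0,\infty)$. Therefore $Y=\sigma t+o(\sqrt t)$.

Integrating \eqref{id} and using \eqref{ineq} and \eqref{J}, we see that the measures
$\varphi(a)\mu_i$ are finite. Thus the right side of \eqref{id} has finite total variation on
$(0,\infty)\times\R$. We now test \eqref{id} with $x-Y(t)$, which is bounded on $J(t)$. Since
$\int_0^T|Y'-\sigma|\le C\sqrt T$, we obtain
\begin{equation}\label{mor}
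\Big|\int_0^T\!\!\int\varphi(a)(B_i-ke_i)\,dx\,dt\Big|\le C(1+\sqrt T),\qquad i=1,2 .
\end{equation}
With $\mathcal Q\doteq\frac12(k^2+\sigma y^2)+kv$, the two integrands contain
\[
B_1-ke_1=\mathcal Q+(\sigma+p)\Phi,\qquad B_2-ke_2=\mathcal Q-k\rho\ln(\rho/a).
\]
On $J(t)$ we have $\rho\ln^2(\rho/a)\le C(1+e_2)$. By the Cauchy--Schwarz inequality and
\eqref{J},
\[
\int_0^T\!\!\int_{J(t)}|k\rho\ln(\rho/a)|
\le\Big(\int_0^T\!\!\int_{J(t)}\rho k^2\Big)^{1/2}(CT)^{1/2}\le C\sqrt T .
\]
So \eqref{mor} with $i=2$ bounds $|\iint\varphi(a)\mathcal Q|$ by $C(1+\sqrt T)$. Then \eqref{mor}
with $i=1$ gives the same bound for $\iint\varphi(a)\Phi$.

Finally, $k^2+y^2\le C(\mathcal Q+C\Phi)$. Indeed, if $k\ge4D$ then $kv\ge-k^2/4$. If $k\le4D$, then
$k^2\le C\Phi$ and $kv=ky-k^2\ge-\frac\sigma4y^2-Ck^2$. Since $e_2\le C(k^2+y^2)$ on $J(t)$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
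For $2b_0<b<D$ we have $E_b\le2E_{2b_0}+\int_{\{b_0\le a\le b\}}e_2\,dx$. Average over $[0,T]$, let
$T\to\infty$, and then let $b_0\to0$. Lemmas \ref{lm:Ly} and \ref{lm:mid} show that the
nonincreasing function $E_b$ tends to $0$, for every $b<D$. By \eqref{ineq} we have
$v^2\le2\Theta(\rho+a)\le2\Theta(3\rho+2\Theta)$. Since $\int\rho\,dx=D$, it follows that
\begin{equation}\label{kv}
\int_{\{a\le b\}}\big(|v|+k^2\big)\,dx\to0\qquad\text{for every }b<D .
\end{equation}

Choose $X(t)$ with $a(t,X(t)+\ln2)=D/2$. By Lemma \ref{lm:mid}, $X=\sigma t+o(\sqrt t)$. Put
$\xi=x-X(t)$ and $g=a-De^{-\xi}$. Then $g_\xi+g=-v$, and $g=0$ at $\xi=\ln2$. Fix $0<r<\ln2$ and
$b\in(De^{-r},D)$. By \eqref{kv}, the $\LL^\infty$ and $\LL^1$ norms of $g$ on the half-line
$\{\xi\ge r,\ a\le b\}$ tend to $0$. For large $t$ we thus have $a<b$ at its left endpoint, so this
half-line is $\{\xi\ge r\}$. On it, $k\to0$ in $\LL^2$ and $p-P=g+v\to0$ in $\LL^1$. On $\{\xi<r\}$
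the functions $p-1$ and $P-1$ are nonnegative, and their integrals tend to $D(1-e^{-r})$. Since
$r$ is arbitrary, both limits in the theorem follow.

Now let $(\bar h,\bar p)=(\sigma,1)$ for large $x$. By \eqref{edge} there is $t_0$ with
$\lim_{b\to0}E_b(t_0)=0$. Let $Y_b(t)$ be the barycenter of $\mathbf 1_{\{a<b\}}\rho\,dx$. As above,
\eqref{Ly} gives
\[
|Y_b(t)-Y_b(t_0)-\sigma(t-t_0)|^2\le2(t-t_0)E_b(t_0).
\]
As $b\to0$, $Y_b(t)$ tends to the first zero $Y_0(t)$ of $a(t,\cdot)$. So $Y_0(t)-\sigma t$ is
constant for $t\ge t_0$. But $a(t,X(t)+\xi)\to De^{-\xi}>0$ for every $\xi>0$. Hence
$Y_0(t)-X(t)\to+\infty$.
\end{proof}

\section{Global existence of BV solutions}

From now on $\bar p-1$ may change sign. We assume
\begin{equation}\label{data2}
\bar h,\bar p\in BV,\qquad \inf\bar h>0,\qquad \bar p-1\in\LL^1,
\end{equation}
and we write $h_+=\bar h(+\infty)$ and
$\|(g_1,g_2)\|_*=\|g_1\|_{\LL^\infty}+\TV\{g_1\}+\TV\{g_2\}+\|g_2\|_{\LL^1}$.

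\begin{theorem}\label{T2}
For all $K\ge1$ and $\sigma_0,D_0>0$ there are constants $h_0(K)>0$ and $\eta_0(\sigma_0,D_0)>0$ with
the following property. Assume \eqref{data2} and one of the conditions
\begin{itemize}
\item[\rm(H1)] $\TV\{\ln\bar h\}+\TV\{\bar p\}+\|\bar p-1\|_{\LL^1}\le K$, \ $\bar p\ge1/K$, \ and
$h_+\le h_0$;
\item[\rm(H2)] $\eta\doteq\|(\bar h-H,\bar p-P)\|_*\le\eta_0$, where $(H,P)$ is the wave with speed
$\sigma_0$ and drop $D_0$.
\end{itemize}
Then \eqref{HK} has a global entropy solution for which $1/h$, $1/p$ and $\|(h,p-1)(t)\|_*$ are
bounded uniformly in time. If $\bar p\ge1$, then $p\ge1$. In case {\rm(H2)}, the solution remains
within $\|\cdot\|_*$-distance $C\eta$ of the translates of $(H,P)$.
\end{theorem}

In this section $C$ depends only on $K$, or on $(\sigma_0,D_0)$. Constants in $\OO(\cdot)$ may also
depend on the data, but not on time or on the approximation parameter $\delta$. The symbol
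$o(1)$ refers to $\delta\to0$. In case (H2) we may assume $\eta>0$.

\subsection{Front tracking approximations}

Our approximations are piecewise constant in $U=(h,v)$. If $U$ has jumps at finitely many points
$x_i$, we put $\omega_i=[v]_i$ and recover $q$ and $p=1+\rho$ from
\begin{equation}\label{conv}
q(x)=\int_{-\infty}^xe^{x'-x}v(x')\,dx',\qquad \rho=q_x=v-q=\sum_{x_i<x}\omega_i\,e^{x_i-x}.
\end{equation}
Thus $\|\rho\|_{\LL^\infty}$ and $\|\rho\|_{\LL^1}$ are at most $\sum|\omega_i|$.

Fix a small $\delta>0$ and set $\tau=\delta^2$. Divide $\R$ into finitely many intervals, with $0$ as
an endpoint, on whose interiors $\bar U=(\bar h,\bar q+\bar p-1)$ oscillates by at most $\delta$.
On each interval replace $\bar U$ by one of its values, using the limits at $\pm\infty$ on the
unbounded ones. This does not increase the total variation, and the variation on $\{|x|>L\}$
increases by at most $\OO(\delta)$. By \eqref{conv}, the initial $q$ converges uniformly as
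$\delta\to0$, and the initial $\rho$ converges uniformly and in $\LL^1$.

Each front carries a constant \emph{label} $\hat q$. Its \emph{labeled states} $(h,1+v-\hat q)$ on
the two sides are joined by an $i$-wave, and it moves with speed $\lambda_i(h_r,1+v_l-\hat q)$. We
call $d=|q-\hat q|$, evaluated at the front, its \emph{lag}. We proceed as follows for
$0\le t\le\delta^{-1/2}$.
\begin{itemize}
\item An \emph{event} is a collision of two fronts, or the update of one front. All fronts are
updated at the times $\tau,2\tau,\dots$
\item At each initial jump and at each event, we solve the Riemann problem without source
between the true states $(h,1+v-q)$ on the two sides. Each nontrivial outgoing wave becomes a
single front, labeled with the current value of $q$.
\item At the times $0,\tau,2\tau,\dots$ we then split every rarefaction with $|\omega|>3\delta$ along
its wave curve, into parts with $\delta\le|\omega|\le2\delta$.
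\end{itemize}
We perturb the speeds by at most $\tau$, so that no three fronts meet and no collision occurs at
a time $n\tau$. Simultaneous events are treated one by one.

Let $\theta=h_+^{1/4}$ in case (H1), and $\theta=1$ in case (H2). The \emph{strength} of a front is
\[
\gamma\doteq\theta[\ln h]\quad\text{for $1$-fronts},\qquad \gamma\doteq\omega\quad\text{for $2$-fronts}.
\]
In case (H2), the $2$-shock issuing from $x=0$ is called \emph{strong}. All other fronts, and all
events not involving the strong shock, are \emph{weak}. At a weak event we put
\[
\E\doteq\sum_{i=1,2}\Big|\gamma^{\rm out}_i-\sum\gamma^{\rm in}_i\Big|,\qquad
\Lambda\doteq\sum_{\rm in}|\gamma|\,d,\qquad
I\doteq\begin{cases}|\gamma\gamma'|&\text{different families},\\
|\gamma\omega'|+|\gamma'\omega|&\text{same family},\\ 0&\text{update}.\end{cases}
\]
Here $i$ is the family, and primes refer to the right one of two colliding fronts. The total jump
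of $v$ is conserved, so $\omega$ is also additive within each family up to an error $\E$.

We regard each weak front as a finite bundle of \emph{pieces} of total mass $|\gamma|$. The initial
pieces are born at $t=0$. When two weak fronts of one family with $\gamma\gamma'<0$ collide, the mass
$\min\{|\gamma|,|\gamma'|\}$ dies on each. At a weak event the surviving pieces pass to the outgoing
front of their family, and then a total mass $\E$ dies or is born to give the correct strengths
and signs. At an event on the strong shock, the incoming weak front dies and the outgoing one is
born. At a splitting the pieces are shared among the parts. Subdividing pieces retroactively, we
may assume that each follows one path, made of fronts of one family.

Let $\V$ be the total mass born so far, and let $m$ be the mass that is born or dies at a given
event. Then $\sum m\le2\V$, and the weak fronts always satisfy $\sum|\gamma_i|\le\V$.

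We argue by induction on events, assuming that so far
\begin{equation}\label{ind}
\text{(H1):}\quad \V\le K+1,\quad \frac1{2K}\le p\le K+3,\quad \theta^6\le h\le\theta^2;
\qquad\quad\text{(H2):}\quad \V\le\eta^{2/3}.
\end{equation}
In case (H2), this keeps $(h,p)$ uniformly close to the wave $(H,P)$ centered at the strong shock.
In both cases, $1$-fronts move left and $2$-fronts move right, with speeds bounded away from $0$
independently of $\delta$. The function $q$ is Lipschitz in $(t,x)$, so all lags are $\OO(\tau)$.
For $1$-fronts,
\begin{equation}\label{one}
|[h]|+|\omega|\le C\theta|\gamma| .
\end{equation}

\subsection{Interaction estimates}

\begin{lemma}\label{lm:loc}
Let $h_0,\eta_0$ be small. The initial Riemann problems are solvable. At $t=0$ we have
$\V\le C\eta$ in case {\rm(H2)}. In case {\rm(H1)} we have $\V\le K+C\theta$, and the $1$-pieces have
mass at most $C\theta$.

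Under \eqref{ind}, the Riemann problem at the next event is solvable. At a weak event,
\begin{equation}\label{loc}
\E\le C\theta(I+\Lambda).
\end{equation}
At an event on the strong shock, the outgoing $1$-front has strength at most $C(|\gamma|+d)$ in
absolute value. Here $d$ is the lag of the shock and $\gamma$ is the strength of the incoming weak
front, if there is one.
\end{lemma}

\begin{proof}
By \eqref{curves}, the middle state must satisfy $p_m=F(h_m)$ and $h_m=G(p_m)$, where
\[
F(h)=p_l+\pi(h_l,h,p_l)(h-h_l),\qquad G(p)=h_r\exp\{\chi(h_r,p,p_r)(p_r-p)\}.
\]
In case (H1), $G$ and its Lipschitz constant are at most $C\theta^2$ on $[\frac1{4K},K+4]$, so
$F\circ G$ is a contraction of this interval. In case (H2) we work on a small fixed interval
around $p_l$, noting that $G(p_l)$ is close to $h_l$. For weak waves, the Lipschitz constants of
$F$ and $G$ are close to $|1+1/\lambda_1|$ and $\lambda_2/(1+\lambda_2)$ at a state of the wave
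$(H,P)$. Both are less than $1$, because $\lambda_1\le-1$ for $p\ge1$. At the strong shock, the
Lipschitz constant of $F$ is at most $C|\rho_l|$, which is small. So $F\circ G$ is again a
contraction.

For a trial state $(h_*,p_*)$ in these ranges, let $R_1=p_*-F(h_*)$ and $R_2=\ln(h_*/G(p_*))$. Then
$|F(G(p_*))-p_*|\le|R_1|+C\theta^2|R_2|$, and consequently
\begin{equation}\label{res}
|p_m-p_*|+\theta|\ln(h_m/h_*)|\le C(|R_1|+\theta|R_2|).
\end{equation}
The trial state $(h_r,p_l)$ gives the claims for the weak initial jumps; note that
$\TV\{\bar v\}\le K$ in case (H1). The trial state $(h_l,p_l)$ gives those for the strong shock.

At a weak event we choose the trial state corresponding to additive strengths. Then the left side
of \eqref{res} equals $\E$. Replacing labeled states by true states in \eqref{curves} costs at
most $C\theta\Lambda$ in $R_1$, by \eqref{one}, and $C\Lambda$ in $R_2$. This settles updates. For a
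collision, let $(h_c,p_c)$ be the state between the incoming fronts. Apart from the cost just
mentioned, Lemma \ref{lm:curves} gives the following bounds.
\begin{itemize}
\item A $2$-front $\gamma$ meets a $1$-front $\gamma'$. Then $h_*=h_lh_r/h_c$ and $p_*=p_l+\omega'$.
The arguments of $\pi$ change by at most $C|\gamma|$, and the jump of $h$ is multiplied by
$h_l/h_c$, where $|h_l/h_c-1|\le C|\gamma|$. The arguments of $\chi$ change by at most
$C\theta|\gamma'|$. So $|R_1|+|R_2|\le C\theta|\gamma\gamma'|$.
\item Two $2$-fronts meet. Then $(h_*,p_*)=(h_l,p_l)$, $R_1=0$ and $|R_2|\le C|\gamma\gamma'|$.
\item Two $1$-fronts meet. Then $(h_*,p_*)=(h_r,p_r)$, $R_2=0$ and
\[
|R_1|\le C|h_r-h_c|\big(|\rho_l||h_c-h_l|+|\omega|\big)\le C\theta(|\gamma'\omega|+\Lambda),
\]
because $|\rho_l||h_c-h_l|\le C|\omega|+|h_c-h_l|\,d$.
\end{itemize}
In every case \eqref{res} yields \eqref{loc}.
\end{proof}

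\begin{lemma}\label{lm:rar}
Assume \eqref{ind}, and let $\delta$ be small. If two fronts of one family with $\omega,\omega'\le0$
collide, then $|\omega|+|\omega'|\le\delta$. The function $\ve(t)\doteq\delta+\max_i\omega_i^-$ satisfies
\begin{equation}\label{eps}
\ve(t)\le4\delta+C\sum_{[t-\tau,t]}m,\qquad \int\ve(t)\,dt\le C\sqrt\delta .
\end{equation}
The sum of $|\omega|$ over all fronts split at positive times is at most $C\V$.
\end{lemma}

\begin{proof}
The labels of colliding fronts differ by $\OO(\tau)$, and the left front is the faster one. So
\eqref{fan} gives $|\omega|+|\omega'|=\OO(\tau)\le\delta$. Hence an event increases each of the
quantities $\max\{\delta,\max_i\omega_i^-\}$ and $\sum(\omega_i^--2\delta)^+$ by at most $Cm$. The first
is at most $3\delta$ after each time $n\tau$, which gives \eqref{eps}. The second vanishes initially,
and a splitting decreases it by at least $|\omega|/3$.
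\end{proof}

The source enters \eqref{loc} only through the lags. The next lemma bounds the variation of $q$
along a path by a constant independent of time. Define
\[
N(t,x)\doteq\int_{-\infty}^x\rho^-,\qquad
W_1\doteq q+D+2N(t,x)=\int_{-\infty}^x|\rho|,\qquad W_2\doteq q+D+2N(t,\infty).
\]
Then $0\le W_1\le W_2\le C$. A dot will denote the time derivative along a front. For a front with
$\omega\ne0$ let $\kappa\doteq-[h]\rho_l\rho_r/\omega$, where $\rho_l,\rho_r$ are the true values. On
$2$-fronts, $-[h]/\omega$ lies between positive constants depending on the data.

\begin{lemma}\label{lm:W}
Assume \eqref{ind}. Then $\frac d{dt}N(t,\infty)\le\OO(\ve)$. Along a front of speed $s$ we have
$\dot q=-\rho_l(h_l-s)+\OO(\ve)$, and along a $2$-front $\dot q=-\kappa+\OO(\ve)$. Along every
$i$-front,
\begin{equation}\label{W}
\dot W_i\le-|\dot q|+\OO(\ve).
\end{equation}
\end{lemma}

\begin{proof}
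At a front let $j=\rho(h-s)$ and $\zeta=j_r-j_l$. For the labeled states and the unperturbed speed,
the Rankine--Hugoniot error is zero for a shock. By \eqref{fan} it is $\OO(|\gamma\omega|)$ for a
rarefaction. Therefore $\zeta=\OO(|\gamma|\ve)$. From \eqref{conv} we get
$(1+\partial_x)(q_t+h\rho)=\sum\zeta_i\delta_{x_i}$, that is,
\begin{equation}\label{R}
q_t+h\rho=\mathcal R\doteq\sum_{x_i<x}\zeta_ie^{x_i-x},\qquad
\|\mathcal R\|_{\LL^\infty}+\|\mathcal R\|_{\LL^1}=\OO(\ve).
\end{equation}
So $\dot q=-j_l+\OO(\ve)$. The identity $\omega j_l=-[h]\rho_l\rho_r+\rho_l\zeta$ gives the formula for
$2$-fronts.

Consider now the measure $(\rho^-)_t+(h\rho^-)_x$. Between fronts it is bounded by $|\mathcal R|$. Its
atom at a front is $n=(h_r-s)\rho_r^--(h_l-s)\rho_l^-$. If $\rho_l\rho_r\ge0$, then $|n|\le|\zeta|$. If
$\rho_l\rho_r<0$, then $|\rho_l|+|\rho_r|=|\omega|$, and the same identity gives
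$j_l,j_r=\kappa+\OO(|\zeta|)$. For a $2$-shock this yields $n=j_l=-\kappa^-+\OO(|\zeta|)$. For any other
front with $\rho_l\rho_r<0$ we have $\min\{|\rho_l|,|\rho_r|\}=\OO(\ve)$. Indeed, a rarefaction has
$|\omega|\le\ve$, and a $1$-wave preserves the sign of the labeled $\rho$. For these fronts $\kappa$ and
$n$ are $\OO(|\gamma|\ve)$. Altogether,
\[
(\rho^-)_t+(h\rho^-)_x\le-\sum_{2\text{-fronts}}\kappa_i^-\delta_{x_i}
+\text{(a measure of mass $\OO(\ve)$)} .
\]
This bounds $\frac d{dt}N(t,\infty)$. Along a $2$-front we obtain
$\dot W_2\le-\kappa-2\kappa^-+\OO(\ve)=-|\kappa|+\OO(\ve)$. Along a $1$-front we have $h_l-s>0$, and so
$\dot W_1\le-(h_l-s)(\rho_l+2\rho_l^-)+\OO(\ve)=-|j_l|+\OO(\ve)$.
\end{proof}

\begin{lemma}\label{lm:sum}
Assume \eqref{ind}, and let $\delta$ be small. Summing over the weak events so far and the next one,
we have $\sum\Lambda\le C\V$ and $\sum I\le C\V^2$.
\end{lemma}

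\begin{proof}
The lags met by one piece add up to at most the variation of $q$ along its path. By \eqref{W} and
\eqref{eps}, this is at most $C$. The first bound follows.

The next event has $I\le C\V^2$, so we consider only past events. A $1$-piece and a $2$-piece collide
at most once. Hence collisions between different families contribute at most $\V^2$. For the
others we use the functional
\[
\mathcal S\doteq\sum_{\rm weak}|\gamma_i|\psi(\omega_i)\in[0,C\V^2],\qquad
\psi(\omega)\doteq\omega^++\min\{\omega^-,\delta\}.
\]
Splittings leave $\mathcal S$ unchanged. The map $(\gamma,\omega)\mapsto|\gamma|\psi(\omega)$ has Lipschitz
constant $C\V$ on the relevant range. Thus, up to an error $C\V m$, the functional changes only
when two weak fronts of one family collide, and then it changes by
\[
\Delta\mathcal S=|\gamma+\gamma'|\psi(\omega+\omega')-|\gamma|\psi(\omega)-|\gamma'|\psi(\omega').
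\]
There are three cases.
\begin{itemize}
\item If $\gamma\gamma'>0$ and $\omega\omega'\ge0$, then $\Delta\mathcal S=I$, by Lemma \ref{lm:rar}.
\item If $\gamma\gamma'<0$, then $I+|\Delta\mathcal S|\le C\V\min\{|\gamma|,|\gamma'|\}\le C\V m$.
\item If $\gamma\gamma'>0$ and $\omega\omega'<0$, both are $1$-fronts, and the value of $v$ between them
lies between their labels. All labeled values of $|\rho|$ are then at most $C(d+d')$. So
$|\Delta\mathcal S|\le I\le C|\gamma\gamma'|(d+d')\le C\V\Lambda$.
\end{itemize}
Summing, we get $\sum I\le C\V^2+C\V\sum(m+\Lambda)\le C\V^2$.
\end{proof}

\subsection{Uniform bounds and convergence}

\begin{proof}[Proof of Theorem \ref{T2}]
In the first two steps we show that \eqref{ind} holds with better constants up to and including
the next event. It therefore never fails.

\textbf{(1). Case (H1).} Lemmas \ref{lm:loc} and \ref{lm:sum} give $\sum\E\le C\theta$. So
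$\V\le K+C\theta$, and the $1$-pieces have mass at most $C\theta$. It follows that $\TV\{\ln h\}\le C$,
that is, $|\ln(h/\theta^4)|\le C$. Also $p\le1+K+C\theta$, by \eqref{conv}.

For the lower bound on $p$, let $\tilde\rho=\rho-\sum\omega_i$, the sum running over the $1$-fronts
with $x_i<x$. By \eqref{one}, $|\tilde\rho-\rho|\le C_1\theta$. Between consecutive $2$-fronts
$\tilde\rho$ is continuous, with $\tilde\rho_x=-\rho$. So it increases wherever it is less than
$-C_1\theta$. If $\inf_x\tilde\rho<-C_1\theta$, this infimum is therefore the right limit at a
$2$-front, which must have $\omega<0$. This limit changes at the rate $-\dot q=\kappa+\OO(\ve)$, and
$\kappa^-=\OO(\omega^2)=\OO(\ve)$. An event lowers the infimum by at most $\E$, and a splitting does
not lower it. Hence $p\ge1/K-C\theta-o(1)$. For small $\theta$ all bounds in \eqref{ind} are improved.

\textbf{(2). Case (H2).} By Lemma \ref{lm:W}, for small $\delta$ we have $N(t,\infty)\le C\eta$, so
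$W_2\le W_1+C\eta$. On the strong shock $W_2\le C\eta$ initially. By \eqref{W}, this bound persists,
and the variation of $q$ along the shock is at most $C\eta$.

Let $Z=e^{LW_1}\ge1$, where $L$ is a large constant and $L\eta_0$ is small. Between two consecutive
events on a path, $Z$ changes by a factor $1+o(1)$. For a piece of the $i$-th family, summing over
the events on its path and using \eqref{W}, we get
\[
\sum Z\,d\le(1+o(1))\int e^{LW_i}|\dot q|\,dt\le\frac2L\,Z(\text{birthplace}).
\]
Weight each piece by the value of $Z$ at its birthplace. Let $\V''$ be the weighted mass born on
the strong shock for $t>0$, and let $\V'$ be the remaining weighted mass. Pieces of the first kind
move left and never return to the shock, and $Z\le2$ on the shock. Lemmas \ref{lm:loc} and
\ref{lm:sum} then give
\[
\V''\le C(\V'+\eta),\qquad \V'\le Ce^{CL}(\eta+\eta^{4/3})+\frac CL(\V'+\V''),
\]
with $C$ independent of $L$. We fix $L$ large and then $\eta_0$ small. This yields
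$\V\le\V'+\V''\le C\eta$, which improves \eqref{ind}.

\textbf{(3). The number of events is finite.} Inside a time step the number of fronts does not
increase. Suppose that collisions first accumulate at time $t^*$. Just before $t^*$ the number of
fronts is constant, so each collision emits a $1$-front on the left and a $2$-front on the right.
Number the fronts from left to right. Take a maximal string $i,\dots,j$, with $i<j$, in which all
neighbors collide infinitely often. Then $x_j-x_i\to0$ as $t\to t^*$. But eventually front $i$
collides only with its right neighbor, so it remains a $1$-front. Likewise front $j$ remains a
$2$-front. Thus $x_j-x_i$ strictly increases, a contradiction.

\textbf{(4). Convergence.} The approximations $U$ are uniformly bounded in BV, and uniformly
Lipschitz in time for the $\LL^1$ distance. By Helly's theorem, a subsequence converges in
$C([0,T];\LL^1_{loc})$ for all $T$. By \eqref{conv}, $q$ converges locally uniformly. Between fronts,
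the first equation in \eqref{HK} holds exactly and the second holds up to $\mathcal R$. At a front,
the Rankine--Hugoniot errors are $\OO(|\gamma|\ve)$. So is the positive part of the entropy
production in \eqref{en1}, by Lemma \ref{lm:ent} for labeled shocks and by \eqref{fan} for labeled
rarefactions. By \eqref{eps} and \eqref{R}, the limit satisfies \eqref{HK}, \eqref{q} and
\eqref{en1}, and it inherits the uniform bounds.

If $\bar p\ge1$, then $N(t,\infty)\le N(0,\infty)+o(1)=o(1)$. So $p\ge1$ in the limit, and Lemma
\ref{lm:ent} gives \eqref{en2}. In case (H2), $U$ differs from the step function $(H,Q+Q')$,
centered at the strong shock, by at most $C\eta$ in supremum norm and in total variation. By
\eqref{conv} and lower semicontinuity, this gives the last claim.
\end{proof}

\section{Asymptotic behavior for general BV data}

Let $M\doteq\sup\bar q\ge\max\{0,-D\}$ and $\Gamma(h)\doteq h+\ln h$. Define a speed
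$\sigma\in(0,h_+]$, a drop $D^*\ge0$ and a rarefaction fan $h^R$ by
\begin{equation}\label{param}
\Gamma(\sigma)=\Gamma(h_+)-M,\qquad D^*=D+M,\qquad h^R(t,x)=\min\big\{h_+,\max\{\sigma,x/t\}\big\}.
\end{equation}

\begin{theorem}\label{T3}
Assume {\rm(H1)} or {\rm(H2)}, and let $(h,p)$ be any limit of the approximations of Section 5. Let
$(H,P,Q)$ be the wave \eqref{TW} with speed $\sigma$ and drop $D^*$ given by \eqref{param}. Then there
is $X(t)=\sigma t+o(t)$ such that, with $\xi=x-X(t)$ and as $t\to+\infty$,
\begin{gather*}
\|p-P(\xi)\|_{\LL^\infty(\R)}\to0,\qquad
\big\|q-Q(\xi)-\Gamma(h_+)+\Gamma(h^R)\big\|_{\LL^\infty(\R)}\to0,\\
\big\|h-H(\xi)-(h^R-\sigma)\big\|_{\LL^\infty(0,\infty)}\to0 .
\end{gather*}
\end{theorem}

We prove the theorem by studying the approximations at a fixed large time. In this section all
constants may depend on the data, but not on $\delta$ or $t$.

\subsection{The fronts at large times}

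We now treat the strong shock as an ordinary $2$-front, and rebuild the pieces by the rule for
weak events. At an event on this shock we then have $m+I\le C(|\gamma|+d)$, in the notation of Lemma
\ref{lm:loc}. These amounts have a bounded sum.

Let $\nu^\delta$ be the measure on $(0,\infty)$ with density $\sum|\gamma_i||\dot q_i|$, with an atom $m+I$
at each event, and with an atom $|\omega|$ at each splitting. Its total mass is bounded, by Section
5. Along a subsequence, $\nu^\delta$ converges weakly to a finite measure $\nu$. Hence
\begin{equation}\label{tail}
\limsup_{\delta\to0}\nu^\delta([T,t])\le\nu([T,\infty))\quad(0<T<t),\qquad
\lim_{T\to\infty}\nu([T,\infty))=0 .
\end{equation}
We call a quantity $g^\delta(t)$ \emph{negligible} if
$\lim_{t\to\infty}\limsup_{\delta\to0}|g^\delta(t)|=0$. Until the last step we exclude the countably
many times at which an event occurs for some $\delta$ in the subsequence. Sums over the $1$-fronts
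and over the $2$-fronts at time $t$ are denoted by $\sum^1$ and $\sum^2$.

\begin{lemma}\label{lm:neg}
The following quantities are negligible:
\begin{gather*}
\text{\rm(a)}\ \ \ve(t)\ \text{ and }\ \sup_xq-M;\qquad\qquad
\text{\rm(b)}\ \ \sideset{}{^1}\sum_{x_i\ge0}|\gamma_i|+\sideset{}{^2}\sum_{x_i\le0}|\gamma_i|;\\
\text{\rm(c)}\ \ \sideset{}{^2}\sum|\gamma_i|\Big(|\rho_l\rho_r|+\min\{1,|s_i-x_i/t|\}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
(a) The claim on $\ve$ follows from \eqref{eps} and \eqref{tail}. Since $q$ is monotone between
fronts, $\sup q$ is the largest of the numbers $0$, $-D$ and $q(t,x_i)$. At a front where the maximum
is attained, $\rho_l\ge0\ge\rho_r$. So $|\rho_l|\le\ve$, and $\dot q=\OO(\ve)$ by Lemma \ref{lm:W}. Thus
$\sup q=M+o(1)$.

(b) We first show that for each fixed $T$,
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{\delta\to0}\sum_{|x_i(T)|>L}|\gamma_i|=0 .
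\end{equation}
Let $\hat\lambda$ bound all speeds. No front enters the region $\{|x|>L+\hat\lambda t\}$. Let $\V_L(t)$
be the mass born there up to time $t$, and regard a piece as dead when it leaves. The proof of
Lemma \ref{lm:sum} applies in this region. Together with \eqref{loc} and $|\dot q|\le C$, it gives
\[
\V_L(t)\le\V_L(0)+C\V_L^2+C\int_0^t\V_L ,
\]
where the square is evaluated before the last event. By induction on events and Gronwall's lemma,
$\V_L(T)\le2e^{2CT}\V_L(0)$ if $\V_L(0)$ is small. Since $\bar U\in BV$, this proves \eqref{tight}.

A piece counted in (b) was either born in $[T,t]$, or located in $\{|x|\ge c(t-T)\}$ at time $T$. So
(b) follows from \eqref{tail} and \eqref{tight}.

(c) Along a $2$-piece consider the vector $\Xi=(U_l,U_r,q)$. At an event, $\Xi$ changes by at most
$C(|\gamma'|+\E)$, where $\gamma'$ is the strength of the other incoming front, if any. At a splitting
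it changes by at most $C|\omega|$. Summing over the $2$-pieces that are alive throughout $[T,t]$, we get
\[
\sum\text{mass}\cdot\TV\{\Xi;[T,t]\}\le C\nu^\delta([T,t]).
\]
The other pieces present at time $t$ have mass at most $\nu^\delta([T,t])$. By Lemma \ref{lm:W},
\[
|\rho_l\rho_r|(t)\le C\,\TV\{\Xi;[t-1,t]\}+C\int_{t-1}^t(|\dot q|+\ve)\,dt' .
\]
The speed $s$ is a Lipschitz function of $\Xi$ up to $\OO(\tau)$. So if $|x(T)|\le\sqrt t$, then
\[
|s(t)-x(t)/t|\le C\big(\TV\{\Xi;[T,t]\}+\tau+(T+\sqrt t)/t\big).
\]
Pieces with $|x(T)|>\sqrt t$ are controlled by \eqref{tight}. We sum over pieces, and let $\delta\to0$,
$t\to\infty$ and $T\to\infty$, in this order.
\end{proof}

\begin{lemma}\label{lm:neg2}
The quantities $\sum_{x_i\le0}|\omega_i|$ and
$\sum^2|\gamma_i|\big(|\rho_l|+\min\{1,|h_r-x_i/t|\}\big)$ are negligible.
\end{lemma}

\begin{proof}
For a $1$-front, $|\omega_i|\le C|\gamma_i|(|\rho_l|+\tau)$, and $|\rho_l|\le\sum_{j<i}|\omega_j|$ by
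\eqref{conv}. The discrete Gronwall lemma and Lemma \ref{lm:neg}(b) give the first claim. It
follows that $\sum^1|\omega_i|$ is negligible on the whole line.

The function $(\rho^-)^3$ vanishes near $-\infty$. It increases only across fronts with $\omega<0$, and
then by at most $\rho_l^3-\rho_r^3=|\omega|(\omega^2+3\rho_l\rho_r)$. By Lemma \ref{lm:neg}(a) and (c),
$\sup\rho^-$ is negligible. Since $\rho_r\ge\rho_l-\ve$, we have
$\rho_l^2\le|\rho_l\rho_r|+C(\ve+\sup\rho^-)$. Hence $\sum^2|\gamma_i||\rho_l|$ is negligible. Finally,
$s=h_r+\OO(|\rho_l|+\tau)$ on $2$-fronts, because $\lambda_2(h,1)=h$.
\end{proof}

\subsection{The limit profile}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a small $\alpha>0$. Take $t$ large and then $\delta$ small. Call a front \emph{good} if it is a
$2$-front with $|h_r-x_i/t|\le\alpha$. Good fronts lie in $\{x\ge ct\}$, for some $c>0$. By Lemmas
\ref{lm:neg} and \ref{lm:neg2}, we may assume that
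\begin{itemize}
\item the other fronts in $\{x\ge0\}$ satisfy $\sum(|[h]|+|\omega|)\le\alpha$;
\item each front in $\{x\ge0\}$ has $[h]\le\alpha$ and $\omega\ge-\alpha$;
\item $\sum_{x_i\le0}|\omega_i|+\sum^2|\gamma_i||\rho_l|\le\alpha$.
\end{itemize}
If there is no good front, we insert one of zero strength at $x=h_+t$. Let $X$ and $X'$ be the
positions of the first and the last good front.

\textbf{(1). The thickness $h$.} The function $h-x/t$ decreases between fronts. It is at most
$\alpha$ just to the right of a good front, and at least $-2\alpha$ just to the left of one. Hence
$|h-x/t|\le3\alpha$ on $(X,X')$. On $(X',\infty)$ we have $|h-h_+|\le\alpha$, so $|X'/t-h_+|\le2\alpha$.
Therefore
\begin{equation}\label{hshape}
h=\min\{x/t,h_+\}+\OO(\alpha)\quad(x>X),\qquad h=h(X-)+\OO(\alpha)\quad(0<x<X).
\end{equation}

\textbf{(2). The functions $v$ and $q$.} By \eqref{hshape}, every $2$-front in $\{x>X\}$ has
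$\omega=\OO(\alpha)$. Since $\chi(h,1,1)=1/(1+h)$, formula \eqref{curves} gives
$[\Gamma(h)+v]=\OO\big(|\omega|(|\omega|+|\rho_l|+\tau)\big)$ across it. Let
$\Psi(z)\doteq\Gamma(h_+)-\Gamma(\min\{z,h_+\})$. Summing the jumps, we find
\[
v=\Psi(x/t)+\OO(\alpha)\quad(x>X),\qquad v=-D+\OO(\alpha)\quad(x<X).
\]
By \eqref{conv}, $q=-D+\OO(\alpha)$ for $x<X$. Since $\Psi$ is Lipschitz on $[c,\infty)$ and $t$ is large,
\begin{equation}\label{qshape}
q=\Psi(x/t)-\big(\Psi(X/t)+D\big)e^{X-x}+\OO(\alpha)\qquad(x>X).
\end{equation}

\textbf{(3). The parameters.} The front at $X$ has $\omega\ge-\alpha$, so $\Psi(X/t)+D\ge-C\alpha$. As
$\Psi$ is nonincreasing, \eqref{qshape} gives $\sup q=\Psi(X/t)+\OO(\alpha)$; for the lower bound take
$x=X+\sqrt t$. By Lemma \ref{lm:neg}(a), $\Psi(X/t)=M+\OO(\alpha)$. Since $X/t\le h_++2\alpha$, this means
that $X/t=\sigma+\OO(\alpha)$. At the front $X$ we now have $(h_r,p_l,p_r)=(\sigma,1,1+D^*)+\OO(\alpha)$. By
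\eqref{curves}, $h(X-)=H(0-)+\OO(\alpha)$.

Since $p=1+v-q$, the three norms in the theorem are $\OO(\alpha)$ for the approximate solution. Let
$\delta\to0$ along a subsequence for which $X$ converges and $U(t,\cdot)$ converges a.e. The same
bounds, with $|X/t-\sigma|\le C\alpha$, then hold for the exact solution. They extend to the excluded
times by $\LL^1_{loc}$ continuity. Letting $\alpha\to0$ slowly as $t\to\infty$ finishes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that the erosion fronts \eqref{TW} govern the large time behavior of the two-layer
model, without passing to the slow erosion limit. We end with three comments on the scope of the
results.

\begin{remark}
The slope profile $P$ does not depend on $\sigma$, and it is the Type 1 wave of \cite{GS} for
$f(p)=(p-1)/p$. For the solutions of Theorem \ref{T2}, Theorem \ref{T3} answers the analogue for
\eqref{HK} of the conjecture in \cite[Remark 6.2]{GS}. If $D>0$, a single traveling front always
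emerges, but its drop is $D+M$. An arbitrarily small bump placed far enough uphill on the wave
\eqref{TW} makes $M>0$. It leaves $D$ unchanged, and it alters both the drop and the speed of the
final front.
\end{remark}

\begin{remark}
One cannot expect $h$ to converge uniformly on the whole line. For example, $p\equiv1$ and
$h=\bar h(x+t)$ is a solution for every $\bar h$. Disturbances of the moving layer escape downhill
without decaying.
\end{remark}

\begin{remark}
Theorem \ref{T1} applies to every entropy solution with $p\ge1$ and data \eqref{data1}, however it
is obtained. We prove existence only under (H1) or (H2), and we do not prove uniqueness. Rates of
convergence, and the precise growth of the delay $\sigma t-X(t)$, are also left open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} D.~Amadori and W.~Shen, \emph{Global existence of large BV solutions in a model of
granular flow}, Comm. Partial Differential Equations \textbf{34} (2009), 1003--1040.

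\bibitem{AS2} D.~Amadori and W.~Shen, \emph{The slow erosion limit in a model of granular flow},
Arch. Ration. Mech. Anal. \textbf{199} (2011), 1--31.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free
Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ACC} F.~Ancona, L.~Caravenna and C.~Christoforou, \emph{Exponential stability of large BV
solutions in a model of granular flow}, arXiv:2205.06174.

\bibitem{CGS} R.~M.~Colombo, G.~Guerra and W.~Shen, \emph{Lipschitz semigroup for an
integro-differential equation for slow erosion}, Quart. Appl. Math. \textbf{70} (2012), 539--578.

\bibitem{D} C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed.,
Springer, 2016.

\bibitem{FR} G.~Faye and L.~M.~Rodrigues, \emph{Exponential asymptotic stability of Riemann shocks of
hyperbolic systems of balance laws}, arXiv:2207.12686.

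\bibitem{GS} G.~Guerra and W.~Shen, \emph{Existence and stability of traveling waves for an
integro-differential equation for slow erosion}, J. Differential Equations \textbf{256} (2014),
253--282.

\bibitem{HK} K.~P.~Hadeler and C.~Kuttler, \emph{Dynamical models for granular matter}, Granular
Matter \textbf{2} (1999), 9--18.

\bibitem{KV} M.-J.~Kang and A.~Vasseur, \emph{Criteria on contractions for entropic discontinuities
of systems of conservation laws}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 343--391.

\bibitem{LV} N.~Leger and A.~Vasseur, \emph{Relative entropy and the stability of shocks and contact
discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech.
Anal. \textbf{201} (2011), 271--302.

\bibitem{L1} T.-P.~Liu, \emph{The deterministic version of the Glimm scheme}, Comm. Math. Phys.
\textbf{57} (1977), 135--148.

\bibitem{L2} T.-P.~Liu, \emph{Large-time behavior of solutions of initial and initial-boundary value
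problems of a general system of hyperbolic conservation laws}, Comm. Math. Phys. \textbf{55} (1977),
163--177.

\bibitem{L3} T.-P.~Liu, \emph{Quasilinear hyperbolic systems}, Comm. Math. Phys. \textbf{68} (1979),
141--172.

\bibitem{S} W.~Shen, \emph{On the shape of avalanches}, J. Math. Anal. Appl. \textbf{339} (2008),
828--838.

\bibitem{YZ} Z.~Yang and K.~Zumbrun, \emph{Stability of hydraulic shock profiles}, Arch. Ration.
Mech. Anal. \textbf{235} (2020), 195--285.

\end{thebibliography}
\end{document}
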